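\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\IC}{\mathbf{C}}
\newcommand{\IR}{\mathbf{R}}
\newcommand{\IN}{\mathbf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Fock states and cycle indicator polynomials]
{Fock states and cycle indicator polynomials in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

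\begin{abstract}
Lehner attached a digraph to every multidimensional Dyck word and characterized the Fock states in infinite dimension which depend only on this digraph. We solve this problem in every dimension $d\geq2$, assuming only a commutation relation between two modes. The pure parameters are Thoma parameters with real multiplicities from the Wallach set $\{1,\dots,d-1\}\cup(d-1,\infty)$.

In the second half of the paper we find the exact condition under which such states are averages of pure ones. We also show that the normalized states are approximated by characters of the infinite symmetric group with an error of order $d^{-4}$, and we determine the best constant.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Bo\.zejko and Gu\c{t}\u{a} \cite{BG02} constructed a Fock state from each irreducible character of the infinite symmetric group $\SG_\infty$. Lehner \cite{Leh05} expressed the expectation of a multidimensional Dyck word $W$ in such a state as the cycle indicator polynomial $I_c(\Gamma_W;x)$ of a digraph $\Gamma_W$. His final theorem is a converse: a Fock state which depends only on these digraphs is an average of Bo\.zejko--Gu\c{t}\u{a} states, and it is one of them if it is multiplicative. That theorem concerns functions on pair partitions, so the underlying Hilbert space has infinite dimension. Isomorphic digraphs are identified, and loops tacitly have weight $1$. The construction has since been extended to several processes \cite{Mer14} and to type~B \cite{BDEG21}, but we know of no improvement of the characterization.

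Here we prove the characterization in every dimension $d\geq2$, under a weaker hypothesis and without normalization. In finite dimension there are new states, which do not come from characters. The parameters are the sequences
$$
x_k=\gamma\,\delta_{k,1}+\sum_i N_i\alpha_i^k+(-1)^{k+1}\sum_j\beta_j^k,
\qquad N_i\in\{1,\dots,d-1\}\cup(d-1,\infty).
$$

There are five sections, of which the first contains definitions.

In the second section we build a Fock space over the ring $\IC[x_1,x_2,\dots]$ and show that $W\mapsto I_c(\Gamma_W;x)$ is a state exactly for the above parameters (Theorem~\ref{thm:positivity}).

In the third section we show that the moments of a Fock state are given by a linear functional of the cycle indicator polynomial if and only if the creator $L_2$ commutes with the Dyck words in $L_1^*,L_1$ (Theorem~\ref{thm:main}). In infinite dimension and under pyramidal independence, the single relation $[L_1^*L_1,L_2]=0$ suffices (Theorem~\ref{thm:cubic}).

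In the fourth section we prescribe the distribution $\nu$ of $L_1^*L_1$. All the corresponding states are averages over the parameter set if and only if $\nu$ has infinite index of determinacy (Theorem~\ref{thm:average}). Lehner's theorem is the case $d=\infty$, $\nu=\delta_1$. In particular the characterization is false, even for $d=\infty$, if the normalization is simply dropped.

In the last section we prove a finite de Finetti theorem. A normalized state in dimension $d$ differs from a suitable character, on every permutation of reflection length $l$, by at most $\binom l2/(4d^2(d-1)^2)$. The constant is optimal for every $d$ (Theorem~\ref{thm:definetti}).

Several ideas are borrowed. The weighted creation operators and their relations are those of \cite{Leh05}, with power sums replaced by indeterminates. Their one-parameter case goes back to Govorkov's paraquantization, see \cite[Example~2]{MMS97}. Locating the atoms of a spectral measure by symmetrization and antisymmetrization follows Okounkov's proof of Thoma's theorem \cite{Oko98}. The set of multiplicities is the nonzero part of the Wallach set of the cone of positive $d\times d$ matrices \cite{FK94}. Disintegration and weighted determinacy are established tools in moment problems \cite{BT91,BD95,PS08}, and the lower bound in the last section is an inequality of Bollob\'as \cite{Bol76}.

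\section{Preliminaries}

\subsection{Fock states}

Let $\HH$ be a separable complex Hilbert space of dimension $d\leq\infty$, with orthonormal basis $e_1,e_2,\dots$ and inner product linear in the second variable. Except in Example~\ref{ex:one} we assume $d\geq2$. The unital $*$-algebra $\CC(\HH)$ is freely generated by \emph{creators} $L(\xi)$ which depend linearly on $\xi\in\HH$. Their adjoints $L^*(\xi)$ are the \emph{annihilators}. The letters $L_i=L(e_i)$ and $L_i^*$ are said to have \emph{colour} $i$.

\begin{Definition}
A word in the letters $L_i,L_i^*$ is a \emph{Dyck word} if, for each colour, every final segment contains at least as many creators as annihilators, with equality for the whole word. A \emph{Fock state} is a state $\rho$ on $\CC(\HH)$ which is invariant under the unitary group of $\HH$ and vanishes on all other words in these letters. It is \emph{pyramidally independent} if
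$$
\rho(XYX')=\rho(XX')\,\rho(Y)
$$
for every subspace $\KK\subseteq\HH$ and all $X,X'\in\CC(\KK)$, $Y\in\CC(\KK^\perp)$. It is \emph{normalized} if $\rho(L_1^*L_1)=\rho((L_1^*L_1)^2)=1$.
\end{Definition}

For $d=\infty$, Fock states correspond to positive definite functions on pair partitions \cite{GM02}. The function is $\mathbf t(\pi)=\rho(W_\pi)$, where $W_\pi$ has $L_k^*$ and $L_k$ at the left and right point of the $k$-th pair of $\pi$. It determines $\rho$, and pyramidal independence amounts to its multiplicativity.

A relation $X=0$ is said to \emph{hold for $\rho$} if it holds in the GNS representation, that is, if $\rho(YXZ)=0$ for all $Y,Z$. The set of such relations is stable under adjoints and under the unitary group. By invariance, any finite set of vectors may be assumed to lie in the span of finitely many $e_i$.

\subsection{The digraph of a Dyck word}

\begin{Definition}[\cite{Leh05}]
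Let $W$ be a Dyck word of length $2n$. Disregarding colours, match its annihilators and creators like opening and closing brackets. The matched pairs, numbered $1,\dots,n$ in the order of their annihilators, are the vertices of the digraph $\Gamma_W$. There is an edge $v\to v'$ if the creator of $v'$ stands to the right of the annihilator of $v$ and has the same colour. The \emph{cycle indicator polynomial} \cite{DM00} is
$$
I_c(\Gamma_W;x)=\sum_\sigma x_\sigma,\qquad x_\sigma=\prod_{c\text{ cycle of }\sigma}x_{|c|},
$$
where the sum is over those $\sigma\in\SG_n$ for which every $v\to\sigma(v)$ is an edge. We call a Fock state \emph{graphical} if $\rho(W)$ depends only on the numbered digraph $\Gamma_W$.
\end{Definition}

Invariance under isomorphisms of digraphs is not required. The digraph of $W_\pi$ is the graph of a permutation $\sigma_\pi$. For $d=\infty$, a Fock state is graphical as soon as $\mathbf t(\pi)$ is a function of $\sigma_\pi$, central or not.

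\subsection{Auxiliary results}

Let $c(\sigma)$ be the number of cycles of $\sigma$. Besides the existence theorems of Hamburger and Stieltjes we use the following facts.
\begin{enumerate}
\item[(A)] The element $\sum_{\sigma\in\SG_m}w^{c(\sigma)}a^{m-c(\sigma)}\sigma$ acts in the irreducible representation with diagram $\lambda$ as the scalar $\prod_{(i,j)\in\lambda}(w+(j-i)a)$ \cite{Juc74}. By Schur--Weyl duality, only diagrams with at most $d$ rows occur in $\HH^{\otimes m}$.
\item[(B)] If a measure $\nu$ on $\IR$ is not determined by its moments, then for every $T$ there is a constant $C$ such that $\max_{|z|\leq T}|q(z)|^2\leq C\int|q|^2\,\dd\nu$ for all polynomials $q$ \cite[Chapters 1, 2]{Akh65}.
\item[(C)] The Motzkin form $F(w)=w_1^4w_2^2+w_1^2w_2^4+w_3^6-3w_1^2w_2^2w_3^2$ is nonnegative on $\IR^3$ and is not a sum of squares. The sums of squares form a closed cone among the real polynomials of degree at most $6$ \cite{Mar08}.
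\end{enumerate}
Thoma's theorem is needed only in Section~\ref{sec:characters}.

\section{A Fock space over the polynomial ring}

\subsection{Creation and annihilation operators}

Let $R=\IC[x_1,x_2,\dots]$ with selfadjoint $x_k$, and let $R_{\IR}$ consist of its real polynomials. Put
$$
\Fock=\bigoplus_{n\geq0}\Fock_n,\qquad \Fock_n=R[y_1,\dots,y_n]\otimes\HH^{\otimes n},\qquad\Omega=1\in\Fock_0 ,
$$
with algebraic sums and tensor products. We write the elementary tensors as $y^{k_1}\eta_1\cdots y^{k_n}\eta_n$ and call their factors \emph{slots}. Define $R$-linear operators by $L^{(k)}(\eta)u=y^k\eta\cdot u$, $L=L^{(0)}$, $L^*(\xi)\Omega=0$ and
\begin{equation}\label{eq:annihilator}
\begin{split}
L^*(\xi)\,y^{k_1}\eta_1\cdots y^{k_n}\eta_n
&=x_{k_1+1}\ip\xi{\eta_1}\,y^{k_2}\eta_2\cdots y^{k_n}\eta_n\\
&\quad+\sum_{r=2}^n\ip\xi{\eta_r}\,y^{k_2}\eta_2\cdots y^{k_1+k_r+1}\eta_1\cdots y^{k_n}\eta_n ,
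\end{split}
\end{equation}
where in the sum the $r$-th slot has been replaced. In terms of $E_k(\xi,\eta)=L^*(\xi)L^{(k)}(\eta)$, this says that $E_k(\xi,\eta)\Omega=x_{k+1}\ip\xi\eta\Omega$ and
\begin{equation}\label{eq:commutation}
[E_k(\xi,\eta),L^{(m)}(\zeta)]=\ip\xi\zeta\,L^{(k+m+1)}(\eta).
\end{equation}
We obtain a representation of $\CC(\HH)$ on $\Fock$. Let $I(X)\in R$ be the $\Fock_0$-component of $X\Omega$. The following is Lehner's moment formula with indeterminate parameters.

\begin{Proposition}\label{prop:moments}
The map $I$ is invariant under the unitary group. For a Dyck word $W$ we have $I(W)=I_c(\Gamma_W;x)$, and $I$ vanishes on the other words. Moreover $\Fock=\CC(\HH)\Omega$, and the values of $I$ on the Dyck words of any one colour span $R$.
\end{Proposition}

\begin{proof}
Invariance is clear. The letters $L_i$ and $L_i^*$ change the number of slots carrying $e_i$ by $+1$ and $-1$ and preserve the other such numbers, so only Dyck words contribute.

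Apply a Dyck word to $\Omega$ letter by letter. Each slot is opened by a creator and removed by the matching annihilator, so it corresponds to a vertex. In \eqref{eq:annihilator} the current annihilator uses up the vector of one creator to its right, of the same colour and not used before. This selects an edge. Hence the terms of the full expansion correspond to the permutations in $I_c(\Gamma_W;x)$.

By induction, a slot $v$ with content $y^k\eta$ is the end of a path of selected edges with $k+1$ vertices, and $\eta$ is the vector of the creator of its initial vertex. Indeed, the $r$-th term of \eqref{eq:annihilator} joins the paths of slots $1$ and $r$. The first term closes the path of slot $1$ to a cycle of length $k_1+1$ and contributes $x_{k_1+1}$. Thus $\sigma$ has weight $x_\sigma$.

Finally $L^{(k+1)}(\eta)=[L_1^*L^{(k)}(\eta),L_1]$ and $L_1^*L^{(k)}(e_1)\Omega=x_{k+1}\Omega$. Together with $R$-linearity this gives the last two assertions.
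\end{proof}

For $\sigma\in\SG_n$ let $U_\sigma\eta_1\cdots\eta_n=\eta_{\sigma(1)}\cdots\eta_{\sigma(n)}$, and let $\ell_\sigma:R[y_1,\dots,y_n]\to R$ be the $R$-linear map with
$$
\ell_\sigma(y_1^{k_1}\cdots y_n^{k_n})=\prod_{c\text{ cycle of }\sigma}x_{|c|+\sum_{i\in c}k_i}.
$$
For $n=1$ we write $\ell(y^k)=x_{k+1}$. Regard $u,v\in\Fock_n$ as polynomials with values in $\HH^{\otimes n}$ and put
$$
(u,v)=\sum_{\sigma\in\SG_n}\ell_\sigma\bigl(\ip u{U_\sigma v}\bigr)\in R .
$$
Different $\Fock_n$ are declared orthogonal. The form is hermitian because $\ell_\sigma=\ell_{\sigma^{-1}}$.

\begin{Lemma}
$(L(\xi)u,v)=(u,L^*(\xi)v)$.
\end{Lemma}

\begin{proof}
Split the sum on the left according to $r=\sigma(1)$. The permutations with $r=1$ give the first term of \eqref{eq:annihilator}. If $r\neq1$, delete $1$ from its cycle. The slot $\sigma^{-1}(1)$ of $L(\xi)u$ remains paired with $\eta_1$ if we put $\eta_1$ into slot $r$. The weight of the cycle is unchanged if we raise the exponent of $y_r$ by $k_1+1$. This is the $r$-th term of \eqref{eq:annihilator}.
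\end{proof}

Let $M_d\subseteq R_{\IR}$ be the set of finite sums of elements $(u,u)$. It contains $1$ and is stable under multiplication by squares. Since $I(X^*X)=(X\Omega,X\Omega)$, we obtain the following.

\begin{Corollary}\label{cor:state}
For a linear functional $\Lambda$ on $R$, the functional $\rho_\Lambda=\Lambda\circ I$ is a Fock state if and only if $\Lambda(1)=1$ and $\Lambda\geq0$ on $M_d$. It determines $\Lambda$.
\end{Corollary}

Taking $u=f(y_1)e_1$ and $u=f(y_1)(e_1e_2\pm e_2e_1)$, we see that
\begin{equation}\label{eq:lowlevels}
\ell(|f|^2)\in M_d,\qquad \ell\bigl((x_1\pm y)|f|^2\bigr)\in M_d\qquad(f\in R[y]).
\end{equation}

\subsection{Generalized Thoma parameters}

If $\Lambda$ is evaluation at a real sequence $x$, we write $\rho_x$ for $\rho_\Lambda$.

\begin{Definition}
Let $\mathcal W_d=\{1,\dots,d-1\}\cup(d-1,\infty)$ for finite $d$, and $\mathcal W_\infty=\{1,2,\dots\}$. Let $\Theta_d\subseteq\IR^{\IN}$ be the set of sequences
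$$
x_k=\gamma\,\delta_{k,1}+\sum_iN_i\alpha_i^k+(-1)^{k+1}\sum_j\beta_j^k
$$
where $\gamma\geq0$, the at most countably many numbers $\alpha_i,\beta_j$ are positive, $N_i\in\mathcal W_d$ and $x_1<\infty$.
\end{Definition}

Note that $|x_k|\leq x_1^k$ on $\Theta_d$. The points of $\Theta_\infty$ with $x_1=1$ form the Thoma simplex, and for them $\rho_x$ is the state of \cite{BG02}.

\begin{Theorem}\label{thm:positivity}
The functional $\rho_x$ is a state on $\CC(\HH)$ if and only if $x\in\Theta_d$.
\end{Theorem}

\begin{proof}
Suppose that $\rho_x$ is a state. By \eqref{eq:lowlevels}, $\ell$ is a positive functional on $\IC[y]$, and multiplication by $y$ has norm at most $x_1$ in its GNS representation. So $x_k=\int z^{k-1}\,\dd\mu(z)$ for a positive measure $\mu$ on $[-x_1,x_1]$. Then $\ell_\sigma$ is computed by setting $y_i=z_c$ for $i\in c$ and integrating against $\prod_cz_c^{|c|-1}\dd\mu(z_c)$. This is a finite signed measure with compact support, so the inequality $(u,u)\geq0$ extends from polynomials to bounded Borel functions of $y$.

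Take for $u$ the function $\prod_i1_B(y_i)$ times a symmetric or an antisymmetric tensor. We get
\begin{equation}\label{eq:test}
\sum_{\sigma\in\SG_n}\prod_c\int_B(\pm z)^{|c|-1}\,\dd\mu(z)\geq0,
\end{equation}
with the plus sign for all $n$ and the minus sign for $n\leq d$. For $n=2$ this reads $\mu(B)^2\geq|\int_Bz\,\dd\mu|$. Hence a Borel subset of $[\delta,\infty)$ or of $(-\infty,-\delta]$ has measure $0$ or at least $\delta$, and $\mu$ is purely atomic.

For an atom $a\neq0$ of mass $w$, \eqref{eq:test} becomes $\prod_{j=0}^{n-1}(w\pm ja)\geq0$. If $a<0$, the plus sign forces $w/|a|$ to be an integer, and we list $|a|$ that many times among the $\beta_j$. If $a>0$, put $N=w/a$. Were $N$ a non-integer smaller than $d-1$, the minus sign and $n=\lceil N\rceil+1\leq d$ would give a product with exactly one negative factor. So $N\in\mathcal W_d$ and $x\in\Theta_d$.

Conversely let $x\in\Theta_d$. Write $x_k=\sum_{s\in S}w_sa_s^{k-1}$, where $(w_s,a_s)$ runs through the pairs $(\gamma,0)$, $(N_i\alpha_i,\alpha_i)$ and $(\beta_j,-\beta_j)$. For $u\in\Fock_n$ and $\mathbf s\in S^n$ let $u_{\mathbf s}=u(a_{s_1},\dots,a_{s_n})$. Then
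\begin{equation}\label{eq:gram}
(u,u)=\sum_{\mathbf s\in S^n}\ip{u_{\mathbf s}}{G_{\mathbf s}u_{\mathbf s}},\qquad
G_{\mathbf s}=\bigotimes_{s\in S}\ \sum_{\sigma\in\SG_{m_s}}w_s^{c(\sigma)}a_s^{m_s-c(\sigma)}U_\sigma ,
\end{equation}
where the factor with index $s$ acts on the $m_s$ slots in which $s$ occurs. By (A) its eigenvalues are products $\prod_{(i,j)\in\lambda}(w_s+(j-i)a_s)$ with $\lambda$ having at most $d$ rows. For $(\gamma,0)$ these are nonnegative. For $(\beta,-\beta)$ the product vanishes unless $\lambda$ is a column, and then it is positive. For $(N\alpha,\alpha)$ all factors are positive if $\lambda$ has fewer than $N+1$ rows. This is automatic when $N>d-1$. In the remaining case $N$ is an integer and the box $(N+1,1)$ contributes a zero. Hence $G_{\mathbf s}\geq0$.
\end{proof}

In particular $\Theta_d$ is closed. Since $x$ determines $\mu$, the sets $\Theta_2\supset\Theta_3\supset\cdots$ decrease strictly, and their intersection is $\Theta_\infty$.

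\section{Commutation relations}

\subsection{A relation between two colours}

\begin{Lemma}\label{lem:polar}
Let $S(\xi,\eta,\zeta)$ be a vector valued map on $\HH^3$, antilinear in $\xi$ and linear in $\eta$ and $\zeta$. If $S(\xi,\xi,\zeta)=0$ whenever $\xi\perp\zeta$, then $S(\xi,\eta,\zeta)=\ip\xi\zeta\,T(\eta)$ for a linear map $T$.
\end{Lemma}

\begin{proof}
Let $\xi$ be a unit vector, $\zeta\perp\xi$ and $s\in\IC$. The vectors $\xi_s=\xi+s\eta$ and $\zeta_s=\ip{\xi_s}\xi\zeta-\ip{\xi_s}\zeta\xi$ are orthogonal. Moreover $\zeta_s$ is a polynomial in $\bar s$ with constant term $\zeta$. So $S(\xi_s,\xi_s,\zeta_s)$ is a polynomial in $s,\bar s$ which vanishes identically, and its coefficient of $s$ is $S(\xi,\eta,\zeta)$. Thus for fixed $\eta$ we have a sesquilinear map vanishing on orthogonal pairs. Such a map is a multiple of the inner product.
\end{proof}

\begin{Theorem}\label{thm:main}
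Let $2\leq d\leq\infty$. For a Fock state $\rho$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\rho$ is graphical.
\item[(ii)] The relation $[A,L_2]=0$ holds for $\rho$ whenever $A$ is a Dyck word in $L_1^*,L_1$.
\item[(iii)] There is a linear functional $\Lambda$ on $R$ such that $\rho(W)=\Lambda(I_c(\Gamma_W;x))$ for all Dyck words $W$.
\end{enumerate}
Thus the graphical states are in bijection with the unital functionals on $R$ which are nonnegative on $M_d$.
\end{Theorem}

\begin{proof}
Clearly (iii) implies (i). Assume (i), and let $Y,Z$ be words in the $L_i,L_i^*$. If one of $YAL_2Z$ and $YL_2AZ$ is a Dyck word, so is the other. Moving $L_2$ across $A$ preserves the matching of brackets, the order of the annihilators, and the order of the letters of each colour. So both words have the same numbered digraph, and (ii) follows.

Now assume (ii). We compute in the GNS representation, with cyclic vector $\Omega_\rho$. By invariance and taking adjoints, every Dyck word in $L^*(\xi),L(\xi)$ commutes with $L(\zeta)$ and $L^*(\zeta)$ for all $\zeta\perp\xi$.

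\emph{Step 1.} We construct operators $L^{(k)}(\eta)$, linear in $\eta$, with $L^{(0)}=L$ and the following properties, where $E_k(\xi,\eta)=L^*(\xi)L^{(k)}(\eta)$.
\begin{enumerate}
\item[(a)] $L^{(k)}(\xi)$ is a linear combination of words $w$ in $L^*(\xi),L(\xi)$ such that $L^*(\xi)w$ is a Dyck word.
\item[(b)] $[E_k(\xi,\eta),L(\zeta)]=\ip\xi\zeta\,L^{(k+1)}(\eta)$.
\end{enumerate}
If (a) holds for $k$, then Lemma~\ref{lem:polar} applies to the left side of (b) and defines $L^{(k+1)}$. For a unit vector $\xi$ we get $L^{(k+1)}(\xi)=[E_k(\xi,\xi),L(\xi)]$, which gives (a) for $k+1$.

\emph{Step 2.} We prove \eqref{eq:commutation} by induction on $m$, the case $m=0$ being (b). Both sides are sesquilinear in $(\xi,\eta)$, so we may take $\eta=\xi$. Since $d\geq2$ there is a unit vector $e\perp\xi$. By (a), $E=E_k(\xi,\xi)$ commutes with $L(e)$ and $L^*(e)$. By (b), $L^{(m+1)}(\zeta)=[L^*(e)L^{(m)}(\zeta),L(e)]$. Therefore
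\begin{align*}
[E,L^{(m+1)}(\zeta)]&=\bigl[L^*(e)\,[E,L^{(m)}(\zeta)],\,L(e)\bigr]\\
&=\ip\xi\zeta\,[L^*(e)L^{(k+m+1)}(\xi),L(e)]=\ip\xi\zeta\,L^{(k+m+2)}(\xi).
\end{align*}

\emph{Step 3.} Call a word in arbitrary creators and annihilators \emph{balanced} if it becomes a Dyck word when all its vectors are replaced by $e_1$. Let $V$ be the span of the vectors $A\Omega_\rho$ with $A$ balanced. By (a), $V$ is invariant under all $E_k(\xi,\eta)$. We claim that $L^*(\xi)V=0$, and that $E_k(\xi,\eta)V=0$ if $\xi\perp\eta$.

Choosing a suitable basis, we may assume that $\xi=e_1$, $\eta=e_2$ and that $A$ is a word in the $L_i,L_i^*$. Suppose that a final segment of a word $Z$ has more annihilators than creators of some colour. Then $Z^*Z$ is not a Dyck word, so $Z\Omega_\rho=0$. If $A$ is not a Dyck word, it has such a segment. If it is, then $L_1^*A$ and all words in $L_1^*L^{(k)}(e_2)A$ have an excess of $L_1^*$. This proves the claim.

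It follows that $E_k(\xi,\eta)|_V=\ip\xi\eta X_{k+1}$ for some operators $X_k$ on $V$. These commute with each other, because $E_k(e_1,e_1)$ commutes with $E_m(e_2,e_2)$. Define a linear map on $\Fock$ by
$$
p(x)\,y^{k_1}\eta_1\cdots y^{k_n}\eta_n\longmapsto L^{(k_1)}(\eta_1)\cdots L^{(k_n)}(\eta_n)\,p(X)\,\Omega_\rho .
$$
It intertwines the creators by definition. It intertwines the annihilators by Steps 2 and 3, which reproduce \eqref{eq:annihilator}. By Proposition~\ref{prop:moments} we get $W\Omega_\rho=I_c(\Gamma_W;X)\Omega_\rho$ for Dyck words $W$. So (iii) holds with $\Lambda(p)=\ip{\Omega_\rho}{p(X)\Omega_\rho}$. The last assertion is Corollary~\ref{cor:state}.
\end{proof}

\begin{Corollary}\label{cor:mult}
The pyramidally independent graphical states are exactly the states $\rho_x$ with $x\in\Theta_d$.
\end{Corollary}

\begin{proof}
Let $Y$ and $XX'$ be words with disjoint sets of colours. Then $XYX'$ is a Dyck word if and only if both of them are, and in that case its digraph is the disjoint union of theirs. So $\rho_x$ is pyramidally independent.

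Conversely, let $\rho_\Lambda$ be pyramidally independent. Then $\Lambda(I(X)I(Y))=\Lambda(I(X))\Lambda(I(Y))$ for Dyck words $X$ of colour $1$ and $Y$ of colour $2$. By Proposition~\ref{prop:moments}, $\Lambda$ is multiplicative. It is hermitian, so it is evaluation at a real sequence, and Theorem~\ref{thm:positivity} applies.
\end{proof}

\begin{Example}\label{ex:one}
Theorem~\ref{thm:main} fails for $d=1$. There the out-degrees of $\Gamma_W$ determine $W$, so every Fock state is graphical. A direct count gives
$$
I(L^*L^*L^*LLL)=2\,I(L^*L^*LL^*LL)-I(L^*L^*LLL^*L).
$$
But for a weighted shift $L$ with first weights $1,1,\sqrt2$, the vacuum expectations of these three words are $2,1,1$.

Unitary invariance cannot be dropped either. The $d$-th tensor power of this state depends only on $\Gamma_W$. Indeed, two annihilators have the same colour exactly when their vertices have a common successor, and the out-degrees then determine the subword of each colour. This state still violates (iii).
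\end{Example}

\subsection{A single relation}

\begin{Theorem}\label{thm:cubic}
Let $d=\infty$. A Fock state is of the form $\rho_x$, $x\in\Theta_\infty$, if and only if it is pyramidally independent and satisfies $[L_1^*L_1,L_2]=0$.
\end{Theorem}

\begin{proof}
Necessity has been shown. Conversely, Lemma~\ref{lem:polar} applies to $[L^*(\xi)L(\eta),L(\zeta)]$. Taking adjoints as well, we see that $L_i^*L_j$ commutes with every letter whose colour is different from $i$ and $j$. Call a factor $L_i^*L_j$ of a word a \emph{peak}, and call its exchange with such a neighbouring letter a \emph{move}. Moves preserve the expectation and the isomorphism class of the digraph. Put
$$
Z_k=L_1^*(L_2^*L_1)(L_3^*L_2)\cdots(L_k^*L_{k-1})L_k,\qquad x_k=\rho(Z_k).
$$
The digraph of $Z_k$ is a $k$-cycle. We claim that each nonempty word $W_\pi$ can be moved to a word which contains some $Z_k$, up to the names of the colours, as a factor. By pyramidal independence this factor can be removed at the cost of $x_k$. Induction then gives $\mathbf t(\pi)=x_{\sigma_\pi}$. So $\rho=\rho_x$, and $x\in\Theta_\infty$ by Theorem~\ref{thm:positivity}.

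To prove the claim, move $W_\pi$ to a word with as many peaks as possible. Recall that each letter occurs only once. If the word is a product of peaks, the last one has the form $Z_1$. Otherwise it has a factor $L_a^*P_1\cdots P_rL_b$ with $r\geq1$ and peaks $P_i$. Form the longest chain $Q_1,\dots,Q_s$ among the $P_i$, possibly empty, in which $Q_1$ contains $L_a$ and the creator of $Q_{j+1}$ has the colour of the annihilator of $Q_j$. These peaks occur in this order. The other $P_i$ share no colour with them or with $L_a^*$, so they can be moved to the left of $L_a^*$. This leaves the factor $L_a^*Q_1\cdots Q_sL_b$.

If its last annihilator has colour $b$, this factor has the form $Z_{s+1}$. If not, all $Q_j$ can be moved to the right of $L_b$. This creates the additional peak $L_a^*L_b$, contrary to maximality.
\end{proof}

\begin{Example}
Pyramidal independence cannot be omitted here. Let $a^*(\xi)$ be the bosonic creators on the symmetric Fock space $\Fock_s$ with vacuum $\Omega_s$. On $\IC\Omega\oplus(\Fock_s\otimes\HH)$ put $L(\xi)\Omega=\Omega_s\otimes\xi$, and $L(\xi)=a^*(\xi)\otimes1$ on the second summand. Then $\Omega$ defines a Fock state, and $L_1^*L_1=1\oplus(a(e_1)a^*(e_1)\otimes1)$ commutes with $L_2$. But $L_1^*L_1^*L_1L_1$ has eigenvalue $1$ on $\Omega$ and eigenvalue $2$ on $L_2\Omega$, so the state is not graphical.
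\end{Example}

\section{Averages}

Write $t=x_1$. For a graphical state $\rho=\rho_\Lambda$ the numbers
$$
\rho((L_1^*L_1)^n)=\Lambda(t^n)
$$
are the moments of a probability measure $\nu$ on $[0,\infty)$, by \eqref{eq:lowlevels} and Stieltjes' theorem. We call any such $\nu$ a \emph{distribution of $L_1^*L_1$}. The state is normalized exactly when $\nu=\delta_1$.

\begin{Definition}[cf.\ \cite{BD95}]
A measure $\nu$ with finite moments has \emph{infinite index of determinacy} if, for every $k\geq0$, no other measure on $\IR$ has the same moments as $(1+t^2)^k\nu$.
\end{Definition}

This holds if $\nu$ has a finite exponential moment. It fails for the lognormal distribution, and also for some determinate measures \cite{BD95}.

\begin{Theorem}\label{thm:average}
Let $2\leq d\leq\infty$, and let $\nu$ be a probability measure on $[0,\infty)$ with finite moments.
\begin{enumerate}
\item[(a)] Suppose that $\nu$ has infinite index of determinacy. Then the graphical states in which $L_1^*L_1$ has distribution $\nu$ are exactly the averages
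$$
\rho=\int_{\Theta_d}\rho_x\,\dd P(x),
$$
where $P$ is a probability measure whose $x_1$-marginal is $\nu$. The measure $P$ is unique.
\item[(b)] Otherwise there is a graphical state in which $L_1^*L_1$ has distribution $\nu$ and which is not an average of states $\rho_x$.
\end{enumerate}
\end{Theorem}

\subsection{Existence and uniqueness}

Put $s=1+t^2$. By a \emph{majorant} we mean a polynomial $Cs^k$ with $C\geq1$ and $k\geq0$.

\begin{Lemma}\label{lem:majorant}
For every $p\in R_{\IR}$ there is a majorant $h$ with $h\pm p\in M_d$.
\end{Lemma}

\begin{proof}
Consider any commutative real algebra containing $t$, and a convex cone $M$ in it which contains $1$ and is stable under multiplication by squares. Call $p$ \emph{dominated} if $h\pm p\in M$ for some majorant $h$. Increasing $C$ or $k$ adds a sum of squares to $h$, so the dominated elements form a vector space. It contains $1$ and $t$, since $s\pm t$ is a sum of squares. If $h\pm p\in M$, then
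$$
h^3-p^2=\tfrac12(h+p)^2(h-p)+\tfrac12(h-p)^2(h+p)+(h-1)p^2\in M ,
$$
so $p^2$ is dominated. Hence the dominated elements form an algebra.

First apply this to the cone of all $g\in R_{\IR}[y]$ such that $\ell(gf^2)\in M_d$ for all real $f$. By \eqref{eq:lowlevels} it contains $1$ and $t\pm y$, hence $s\pm y$. So every $y^j$ is dominated. Applying $\ell$ gives $ht\pm x_{j+1}\in M_d$, and therefore $hs\pm x_{j+1}\in M_d$. Now apply the first paragraph to $M_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}(a)]
The averages exist because $|x_k|\leq t^k$ on $\Theta_d$, and they are graphical states. Conversely let $\rho=\rho_\Lambda$ be given.

Let $p\in M_d$ and choose a majorant $h$ with $h-p\in M_d$. The functionals $q\mapsto\Lambda(qp)$ and $q\mapsto\Lambda(q(h-p))$ on $\IR[t]$ are nonnegative on squares, so they are given by measures on $\IR$. The sum of these measures has the moments of $h\nu$ and hence equals $h\nu$. Consequently there is a function $g_p$ with $0\leq g_p\leq h$ and
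\begin{equation}\label{eq:density}
\Lambda(qp)=\int q\,g_p\,\dd\nu\qquad(q\in\IR[t]).
\end{equation}
Since $4p=(p+1)^2-(p-1)^2$, every $p\in R_{\IR}$ has a polynomially bounded $g_p$ satisfying \eqref{eq:density}. It is unique almost everywhere: if $|g|\leq h$ and all moments of $g\nu$ vanish, then $(h+g)\nu=h\nu$. Hence $p\mapsto g_p$ is $\IR[t]$-linear and $g_1=1$.

Fix Borel versions of $g_p$ for the monomials in $x_2,x_3,\dots$, extend $\IR[t]$-linearly, and put $\Lambda_\tau(p)=g_p(\tau)$. For almost every $\tau$, the functional $\Lambda_\tau$ is nonnegative on the countably many $(u,u)$ where $u$ has coordinates in $\mathbf Q+i\mathbf Q$ with respect to monomials and basis vectors. By continuity and unitary invariance it is then nonnegative on $M_d$.

In the GNS representation of such a $\Lambda_\tau$, the element $t$ acts as the scalar $\tau$, and all $x_k$ are bounded by Lemma~\ref{lem:majorant}. The spectral theorem gives a compactly supported probability measure $P_\tau$ on $\IR^{\IN}$ representing $\Lambda_\tau$. For $p\in M_d$ we have $\int pq^2\,\dd P_\tau\geq0$ for all $q\in R_{\IR}$, so $p\geq0$ on the support. By Theorem~\ref{thm:positivity} the support lies in $\Theta_d\cap\{x_1=\tau\}$.

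The sets $\Theta_d\cap\{x_1\leq T\}$ are compact, and polynomials are dense in their continuous functions. So $\tau\mapsto P_\tau$ is measurable, and $P=\int P_\tau\,\dd\nu(\tau)$ represents $\Lambda$.

Any representing measure on $\Theta_d$ has marginal $\nu$. Its conditional expectation of $p$ given $x_1$ is polynomially bounded and satisfies \eqref{eq:density}, so it equals $g_p$. This determines the conditional distributions and proves uniqueness.
\end{proof}

\subsection{States which are not averages}

Now assume that $(1+t^2)^k\nu$ is indeterminate for some $k$. Let $\|\cdot\|$ denote the norm of $L^2(\nu')$, where $\nu'$ is the restriction of $\nu$ to $(1,\infty)$. The letter $C$ stands for varying constants.

\begin{Lemma}\label{lem:evaluation}
There are $\tau>1$ and $C$ such that $|q(\tau)|\leq C\,2^{-n}\|q\|$ for all $n\geq0$ and all polynomials $q$ divisible by $t^n$.
\end{Lemma}

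\begin{proof}
Write $q=t^kr$ and suppose that $t^m$ divides $r$. By the Schwarz lemma,
$$
\int|r|^2(1+t^2)^k\,\dd\nu\leq2^k4^{-m}\max_{|z|\leq2}|r(z)|^2+2^k\|q\|^2 .
$$
By (B), for large $m$ the first term on the right is at most half the left side. Using (B) again, we find $n_1$ such that
\begin{equation}\label{eq:entire}
\max_{|z|\leq T}|q(z)|\leq C_T\|q\|\qquad\text{for all $T$ and all $q$ divisible by $t^{n_1}$.}
\end{equation}
For $n\geq n_1$ and any $\tau$, the assertion follows from the Schwarz lemma with $T=2\tau$. It remains to find $\tau>1$ at which evaluation is continuous on all of $\IC[t]$.

If $\nu'$ has an atom, we take it. Otherwise any $\tau$ will do. Indeed, by \eqref{eq:entire} each element of the closure of $t^{n_1}\IC[t]$ agrees almost everywhere with an entire function vanishing to order $n_1$ at $0$. As $\nu'$ is nonzero and has no atoms, this closure contains no nonzero polynomial of degree less than $n_1$. Such polynomials form a finite dimensional space, so the projection of $\IC[t]$ onto $t^{n_1}\IC[t]$ along them is continuous. Hence evaluation is continuous.
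\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}(b)]
Substitute $x_j=a_1^j+\dots+a_4^j$ for all $j$. Formula \eqref{eq:gram} with $w_s=a_s$ becomes a polynomial identity, in which $G_{\mathbf s}$ is $a_{s_1}\cdots a_{s_n}$ times a fixed positive operator. So the elements of $M_d$ become sums of polynomials
\begin{equation}\label{eq:generator}
p=a_1^{\eps_1}\cdots a_4^{\eps_4}\,q^2,\qquad\eps_i\in\{0,1\},\quad q\in\IR[a_1,\dots,a_4].
\end{equation}
Write $a_i=t\theta_i$ with $\sum\theta_i=1$. Fix a point $\theta^0$ with distinct positive coordinates. Choose affine coordinates $z\in\IR^3$ for $\theta$, centred at $\theta^0$, such that all $\theta_i$ are positive on the cube $[-1,1]^3$. We regard polynomials in $a$ as functions of $(t,z)$ and put
$$
\Lambda_0(p)=\iint p(t,z)\,\dd\nu(t)\,\dd z ,
$$
where $\dd z$ is the uniform probability on the cube.

For $p$ as in \eqref{eq:generator}, expand $q=\sum_jq_j(t)\phi_j(z)$ in orthonormal Legendre polynomials, $j\in\IN_0^3$. The coefficient of $t^n$ in $q$ has degree at most $n$ in $z$, so $t^{|j|}$ divides $q_j$. The derivatives of order at most $6$ of $\phi_j$ at $0$ grow polynomially in $|j|$. By Lemma~\ref{lem:evaluation} and the Cauchy--Schwarz inequality, the Taylor coefficients of $q(\tau,z)$ of order at most $6$ are bounded by
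$$
C\Bigl(\sum_j\|q_j\|^2\Bigr)^{1/2}\leq C\Lambda_0(p)^{1/2}.
$$
The same bound holds for the function $g=(a_1^{\eps_1}\cdots a_4^{\eps_4})^{1/2}q$ at $t=\tau$. It is analytic near $z=0$ and satisfies $g(z)^2=p(\tau,z)$.

Next put $c_j=\sum_i(\theta_i^0)^j$ and
$$
p_0=x_1^{24}\,F\bigl(x_2x_1^{-2}-c_2,\ x_3x_1^{-3}-c_3,\ x_4x_1^{-4}-c_4\bigr),
$$
with $F$ from (C). This is an element of $R_{\IR}$ which is nonnegative on $\IR^{\IN}$. By Vandermonde's determinant, the three arguments of $F$ are local coordinates at $z=0$. Hence $p_0(t,0)=0$ and $p_0(\tau,z)=F_0(z)+O(|z|^7)$, where $F_0$ is a form of degree $6$ which is not a sum of squares.

Separate $F_0$ from the closed cone of sums of squares, and add a small multiple of $\int\cdot\,\dd z$. After scaling, this gives a functional $\kappa$ on the polynomials of degree at most $6$ such that $\kappa(1)=1$, $\kappa(F_0)<0$, and $\kappa(f^2)>0$ for all nonzero real $f$ of degree at most $3$. Extend $\kappa$ to analytic germs through their Taylor polynomials of degree $6$. For $0<r<1$ put $\kappa_r(p)=\kappa(p(\tau,rz))$.

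Split $g(rz)=g'+g''$, where $g'$ is the Taylor polynomial of degree $3$. The coefficients of $g''$ up to order $6$ are at most $Cr^4\Lambda_0(p)^{1/2}$, and $\kappa(g''^2)=0$. Therefore, for $p$ as in \eqref{eq:generator},
$$
\kappa_r(p)\geq\kappa(g'^2)-C\,\kappa(g'^2)^{1/2}r^4\Lambda_0(p)^{1/2}\geq-C_1r^8\Lambda_0(p),
$$
with $C_1$ independent of $p$ and $r$. By Lemma~\ref{lem:evaluation} there is also $\delta>0$ with $\delta\,p(\tau,0)\leq\frac12\int p(t,0)\,\dd\nu$ for all these $p$. Define
$$
\Lambda(p)=r^7\Lambda_0(p)+(1-r^7)\int p(t,0)\,\dd\nu(t)+\delta\bigl(\kappa_r(p)-p(\tau,0)\bigr).
$$
On polynomials in $t$ this is integration against $\nu$. For small $r$ we have $\Lambda(p)\geq(r^7-\delta C_1r^8)\Lambda_0(p)\geq0$ for all $p$ in \eqref{eq:generator}. So $\rho_\Lambda$ is a graphical state. But
$$
\Lambda(p_0)=r^7\Lambda_0(p_0)+\delta r^6\kappa(F_0)<0
$$
for small $r$. Hence $\Lambda$ is not given by any measure on $\IR^{\IN}$.
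\end{proof}

\section{Approximation by characters of the infinite symmetric group}
\label{sec:characters}

A \emph{character} of $\SG_\infty$ is a central positive definite function with value $1$ at the identity. By Thoma's theorem \cite{Tho64}, the characters are the averages of the functions $\sigma\mapsto x_\sigma$ over the simplex $\Theta_\infty\cap\{x_1=1\}$.

For a normalized graphical state $\rho=\rho_\Lambda$, the number $\chi_\rho(\sigma)=\Lambda(x_\sigma)$ is not affected by fixed points. So $\chi_\rho$ is a central function on $\SG_\infty$, and $\rho(W)$ is the sum of its values over the permutations contained in $\Gamma_W$. For $d=\infty$, Theorem~\ref{thm:average} says that $\chi_\rho$ is a character, and we recover Lehner's theorem. In finite dimension this is true up to a small error. Let $|\sigma|=n-c(\sigma)$ be the reflection length of $\sigma\in\SG_n$, and put
$$
\eps_d=\frac1{4d^2(d-1)^2}.
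$$

\begin{Theorem}\label{thm:definetti}
Let $2\leq d<\infty$. For every normalized graphical state $\rho$ there is a character $\varphi$ of $\SG_\infty$ such that
\begin{equation}\label{eq:definetti}
|\chi_\rho(\sigma)-\varphi(\sigma)|\leq\binom{|\sigma|}2\,\eps_d\qquad\text{for all }\sigma\in\SG_\infty .
\end{equation}
On the other hand, there is such a state $\rho$ for which every character $\varphi$ satisfies
\begin{equation}\label{eq:lower}
\bigl|\chi_\rho((123))-\varphi((123))\bigr|+\frac{2d-1}{d(d-1)}\,\bigl|\chi_\rho((12))-\varphi((12))\bigr|\geq\eps_d .
\end{equation}
In particular the constant $\eps_d$ in \eqref{eq:definetti} is optimal for every $d$.
\end{Theorem}

\begin{proof}
The characters form a compact convex set. So the functions which satisfy \eqref{eq:definetti} for some $\varphi$ form a closed convex set, and by Theorem~\ref{thm:average} we may assume $\rho=\rho_x$ with $x\in\Theta_d$, $x_1=1$.

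Let $J$ be the set of indices $i$ for which $N_i$ is not an integer. For $i\in J$ put $n_i=\lfloor N_i\rfloor\geq d-1$, $w_i=N_i\alpha_i$ and $u_i=1/N_i$. Then
$$
x_k=b_k+\sum_{i\in J}w_i^ku_i^{k-1},\qquad |b_k|\leq b_1=1-\sum_{i\in J}w_i ,
$$
where $b\in\Theta_\infty$ collects the other parameters. Let $Y_i$ be independent random variables with values in $\{1/n_i,1/(n_i+1)\}$ and mean $u_i$. Their variances are at most $\frac14(n_i(n_i+1))^{-2}\leq\eps_d$. Replacing each $u_i$ by $Y_i$ gives a random point $x'$ of the Thoma simplex, so $\varphi(\sigma)=\mathbf E\,x'_\sigma$ is a character.

As a function of the $u_i$, the product $x_\sigma$ is a series of monomials of degree at most $|\sigma|$. The absolute values of its coefficients sum to at most $1$. By Taylor's formula, $0\leq\mathbf EY_i^k-u_i^k\leq\binom k2\eps_d$. For a monomial with $\sum k_i\leq|\sigma|$, independence therefore gives
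$$
\Bigl|\mathbf E\prod_iY_i^{k_i}-\prod_iu_i^{k_i}\Bigr|\leq\sum_i\binom{k_i}2\eps_d\leq\binom{|\sigma|}2\eps_d .
$$
This proves \eqref{eq:definetti}.

For the lower bound let $u=\frac12(\frac1d+\frac1{d-1})$. Then $1/u\in(d-1,d)\subseteq\mathcal W_d$, so $x_k=u^{k-1}$ defines a normalized state with $\chi_\rho((12))=u$ and $\chi_\rho((123))=u^2$. On the Thoma simplex consider
$$
Q=x_3-2ux_2+u^2-\eps_d=\int\Bigl(z-\frac1d\Bigr)\Bigl(z-\frac1{d-1}\Bigr)\dd\mu(z),
$$
with $\mu$ as in the proof of Theorem~\ref{thm:positivity}. We show that $Q\geq0$ by the argument of Bollob\'as \cite{Bol76}.

Moving the mass on the negative axis to $0$ does not increase $Q$. By approximation we may then assume that $x_k=\alpha_1^k+\dots+\alpha_m^k$ with $\alpha_i\geq0$ and $\sum\alpha_i=1$. For fixed $m$, take a minimizer of $Q$ with as few nonzero coordinates as possible. When $\alpha_i+\alpha_j$ and the other coordinates are fixed, $Q$ is an affine function of $\alpha_i\alpha_j$. Hence all nonzero coordinates of the minimizer are equal, say to $1/n$. The minimum is $(\frac1n-\frac1d)(\frac1n-\frac1{d-1})\geq0$.

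Averaging over the simplex, every character satisfies
$$
\bigl(\varphi((123))-u^2\bigr)-2u\bigl(\varphi((12))-u\bigr)\geq\eps_d ,
$$
which gives \eqref{eq:lower}. Since $|(12)|=1$ and $|(123)|=2$, no smaller constant is possible in \eqref{eq:definetti}.
\end{proof}

\end{document}
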